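\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Question}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\tw}{\mathbin{\widetilde{\times}}}

\begin{document}

\title{The cut-and-paste distance between manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler characteristic and the signature classify closed oriented
manifolds up to stable cutting and pasting, but the classification
gives no bound on the number of operations. We show that in dimension
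$4$ one operation always suffices. Any two closed connected oriented
smooth $4$-manifolds with the same Euler characteristic and signature
differ by removing a connected submanifold, which embeds in $\R^4$, and
regluing it by an involution. This is an analogue of the cork theorem
with no hypothesis on fundamental groups or intersection forms. In each
dimension $n\geq 5$ one operation is not enough. The number required in
the worst case is finite and of order $\log n$, and it equals
$\log_2 n+O(1)$ when $n$ is not divisible by $4$.
\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

Cutting a closed manifold along a hypersurface and gluing it back by a
diffeomorphism preserves the Euler characteristic $\chi$ and the
signature $\sigma$. J\"anich \cite{J} and Karras, Kreck, Neumann and
Ossa \cite{KKNO} showed that there are no other additive invariants. If
two closed oriented $n$-manifolds have the same $\chi$ and $\sigma$,
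then after adding a suitable manifold to both of them one is obtained
from the other by a finite sequence of such operations. (We work in the
smooth oriented category, and $\sigma=0$ unless $n$ is divisible by
$4$.) This theorem is the starting point of the theory of
$SK$-groups; see \cite{HMMRS} for a recent account.

Call one such operation a {\em move}, and let $d(M,M')$ be the least
number of moves leading from $M$ to $M'$. No auxiliary manifold may be
added, although the hypersurfaces and the intermediate manifolds are
allowed to be disconnected. The proof in \cite{KKNO} passes through a
cobordism one handle at a time, so the number of moves it uses depends
on the manifolds. It leaves the following question unanswered.

\begin{question} \sl
Is $d(M,M')$ bounded in terms of the dimension alone, for manifolds
with the same Euler characteristic and signature? If so, how many moves
are needed?
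\end{question}

Dimension $3$ is the model case. Any two closed connected $3$-manifolds
have Heegaard splittings of the same genus, so they differ by one move.

In dimension $4$ there are two kinds of partial answers. The first is
the cork theorem of Curtis, Freedman, Hsiang and Stong \cite{CFHS} and
Matveyev \cite{Ma}: {\em homeomorphic, simply-connected} closed
$4$-manifolds differ by regluing a contractible submanifold by an
involution. Melvin and Schwartz \cite{MS} extended it to finite lists of
such manifolds. The second concerns surgery on tori. By work of Iwase
\cite{I} and of Baykur and Sunukjian \cite{BS} (see also \cite{BM}),
every closed $4$-manifold is obtained by surgery on a link of tori in
some connected sum of copies of $\CP^2$, $\CPb^2$ and $S^1\times S^3$.
This is a single move, but one of its ends is supplied by the
construction. Between two prescribed manifolds with the same $\chi$ and
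$\sigma$, \cite{BS} gives a sequence of torus surgeries.

Our main result is that both ends of a single move can be prescribed,
with no restriction on their topology.

\begin{thm} \label{theorem} \sl
Let $M_1,\ldots,M_k$ be closed connected $4$-manifolds with the same
Euler characteristic and signature. Then there are a compact connected
codimension zero submanifold $A\subset M_1$ with connected boundary, and
a diffeomorphism $\tau$ of $\partial A$ with $\tau^k={\rm id}$, such
that removing $A$ and regluing it by $\tau^i$ gives $M_{i+1}$, for
$i=0,\ldots,k-1$. Moreover, $A$ embeds in $\R^4$.
\end{thm}

The hypothesis is also necessary. For $k=2$ the theorem shows, for
example, that every homology $4$-sphere is obtained from $S^4$, and the
$4$-torus from $S^1\times S^3$, by regluing along a connected
$3$-manifold by an involution. The same holds for any pair of smooth
structures on a closed connected oriented $4$-manifold, whatever its
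fundamental group. Unlike a cork, $A$ is not asserted to be
contractible; it cannot be when the $M_i$ have different homology.

The theorem is deduced from the following statement, in which the pieces
that distinguish the $M_i$ are re-embedded in the $4$-sphere with a
common complement.

\begin{lem} \label{main lemma} \sl
Let $M_1,\ldots,M_k$ be as in theorem \ref{theorem}. There are a closed
connected $3$-manifold $Y$ and compact connected $4$-manifolds
$A_1,\ldots,A_k$, $C$, $D$, with $\partial A_i=Y$ and
$\partial C=\partial D=-Y$, such that for every $i$
$$C\cup_Y A_i\cong M_i,\qquad D\cup_Y A_i\cong S^4.$$
\end{lem}

The passage from such a statement to a periodic regluing is Matveyev's
trick \cite{Ma}, in the ``pinwheel'' form of \cite{MS}. As in the proof
of the cork theorem, the $A_i$ come from a neighborhood of spheres in
the middle level of a cobordism. The new point is that the intersection
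pattern of these spheres can be reproduced in a cobordism from $S^4$ to
itself, even though the original cobordism is not an $h$-cobordism.

Dimension $4$ is the last one in which a single move suffices. Our
second theorem answers the question in higher dimensions.

\begin{thm} \label{high} \sl
Let $n\geq 5$ and $L=\lceil\log_2(n+1)\rceil$.
\begin{itemize}
\item[(a)] If $M,M'$ are non-empty closed $n$-manifolds with the same
Euler characteristic and signature, then $d(M,M')\leq 2L+5$.
\item[(b)] If in addition the signature is zero, then
$d(M,M')\leq L+26$.
\item[(c)] There are closed connected $n$-manifolds $M,M'$ with the same
Euler characteristic and with signature zero, such that
$$d(M,M')\geq \max\{2,\ \log_2(n-2)-1\}.$$
\end{itemize}
\end{thm}

Thus the worst case distance is $\log_2n+O(1)$ for $n$ not divisible by
$4$. For $n\geq 8$ divisible by $4$ we determine it only up to an
asymptotic factor of two. We know of no earlier bound in any dimension
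above $4$.

Section \ref{moves} reviews cutting and pasting. Section
\ref{obstruction} gives the lower bound, theorem \ref{high}(c). The
spheres used in dimension $4$ are constructed in section \ref{systems},
and theorem \ref{theorem} is proved in section \ref{proof}. The last
section, which is independent of the two before it, proves the upper
bounds in theorem \ref{high}.

\section{Cutting and pasting} \label{moves}

Diffeomorphisms between oriented manifolds preserve orientation unless
stated otherwise, and corners are rounded without comment. The double of
a compact manifold $P$ is $DP=\partial(P\times I)$, where $I=[0,1]$. If
$P$ is closed, then $DP=P\sqcup -P$.

\begin{definition} \label{move}
Let $\Sigma$ be a closed oriented hypersurface in a closed manifold $M$,
and let $\phi$ be a diffeomorphism of $\Sigma$. Cut $M$ along $\Sigma$
and glue the negative side to the positive side by $\phi$. The resulting
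manifold $M'$ is obtained from $M$ by a {\em move}, and we write
$M\leftrightarrow M'$.
\end{definition}

Equivalently, $M=A\cup_\alpha B$ and $M'=A\cup_\beta B$ for two gluings
of the same compact manifolds $A,B$. (In one direction take $B$ to be a
tubular neighborhood of $\Sigma$, and in the other take
$\Sigma=\partial A$.) The inverse of a move is a move, and so is a
disjoint union of moves. Hence
\begin{equation} \label{parallel}
d(M\sqcup N,\,M'\sqcup N')\leq\max\{d(M,M'),\,d(N,N')\}.
\end{equation}

We will use three standard moves, cf.\ \cite[Chapter 1]{KKNO}. First, if
$\Sigma$ is a closed oriented hypersurface in $X$, then cutting along
two parallel copies of $\Sigma$ and exchanging them gives
\begin{equation} \label{collar}
X\ \leftrightarrow\ X\sqcup (S^1\times\Sigma).
\end{equation}
Second, let $P$ be a compact codimension zero submanifold of the
interior of a compact manifold $R$, and let $Q$ be the closure of its
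complement. Cutting $DR$ along the two copies of $\partial P$ and
exchanging them by the reflection gives
\begin{equation} \label{split}
DR\ \leftrightarrow\ DP\sqcup DQ.
\end{equation}
Third, suppose $M'$ is obtained from $M^n$ by surgery on
$S^p\times D^{n-p}\subset M$. Exchanging this submanifold with
$D^{p+1}\times S^{n-p-1}\subset S^n$ gives
\begin{equation} \label{surgery}
M\sqcup S^n\ \leftrightarrow\ M'\sqcup (S^p\times S^{n-p}).
\end{equation}
This holds for $-1\leq p\leq n$, with $S^{-1}=\emptyset$. Any number of
disjoint surgeries can be done in one move, using one copy of $S^n$ for
each.

Let $\mathcal C$ be a class of closed $n$-manifolds which is closed
under disjoint unions and under passing to components. Let
$SK(\mathcal C)$ be the free abelian group on the diffeomorphism classes
of connected members of $\mathcal C$, modulo the relations $[Z]=[Z']$
for all moves $Z\leftrightarrow Z'$ with $Z,Z'\in\mathcal C$. Here the
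class of a manifold is the sum of the classes of its components. The
theorem quoted in the introduction \cite[Chapter 1]{KKNO} states that,
for the class of all closed oriented $n$-manifolds, $[M]=[M']$ if and
only if $M$ and $M'$ have the same Euler characteristic and signature.

\begin{lemma} \label{one move} \sl
If $[M]=[M']$ in $SK(\mathcal C)$, then
$M\sqcup Z\leftrightarrow M'\sqcup Z$ for some $Z\in\mathcal C$.
\end{lemma}

{\em Proof.} In the free abelian group, $M'-M=\sum(Z_i'-Z_i)$ for
finitely many moves $Z_i\leftrightarrow Z_i'$ in $\mathcal C$. Put
$Z=\bigsqcup Z_i$ and $Z'=\bigsqcup Z_i'$. Then
$M\sqcup Z\leftrightarrow M\sqcup Z'\cong M'\sqcup Z$. \qed

\section{An obstruction in dimensions above four} \label{obstruction}

The lower bound is a cup-length argument of the kind used in
Lusternik--Schnirelmann theory. Let $c(M)$ be the least integer
$c\geq 1$ such that every product of $c$ Stiefel--Whitney classes of $M$
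of positive degree vanishes.

\begin{proposition} \label{doubling} \sl
If $M\leftrightarrow M'$, then $c(M')\leq 2c(M)$.
\end{proposition}

{\em Proof.} Write $M'=A\cup B$, where both $A$ and $B$ embed in $M$
with codimension zero. A product of $c(M)$ Stiefel--Whitney classes of
$M'$ of positive degree vanishes on $A$ and on $B$. It therefore comes
from $H^*(M',A;\Z/2)$, and also from $H^*(M',B;\Z/2)$. The product of
two such classes comes from $H^*(M',A\cup B;\Z/2)=0$. \qed

\medskip

{\em Proof of theorem} \ref{high}(c). Let
$j=\lfloor (n-1)/4\rfloor\geq 1$ and $M'=\CP^{2j}\times S^{n-4j}$. Since
$w_2(M')^{2j}\neq 0$, we have $c(M')\geq 2j+1$. Let $M=S^n$ if $n$ is
odd, and let $M$ be the connected sum of $2j$ copies of
$S^2\times S^{n-2}$ if $n$ is even. Both $M$ and $M'$ have signature
zero. Their Euler characteristics are $0$ for odd $n$ and $4j+2$ for
even $n$. The manifold $M$ is stably parallelizable, so $c(M)=1$.
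Proposition \ref{doubling} gives
$$2^{d(M,M')}\geq 2j+1\geq\max\{3,\,(n-2)/2\},$$
and the result follows. \qed

\section{Systems of spheres in $4$-manifolds} \label{systems}

This section contains the algebraic part of the proof of theorem
\ref{theorem}.

\begin{definition}
A {\em system} in a $4$-manifold $X$ is a list $S=(S_1,\ldots,S_m)$ of
disjoint oriented embedded $2$-spheres with trivial normal bundles. The
result of surgery on all of them is denoted $X(S)$.
\end{definition}

No framings need to be specified, since $\pi_2SO(2)=0$. Our goal is the
following.

\begin{proposition} \label{matching} \sl
Let $M_1,\ldots,M_k$ be closed connected $4$-manifolds with the same
Euler characteristic and signature. There are closed connected
$4$-manifolds $X$ and $X_0$, an integer $m$, systems
$S^i=(S^i_1,\ldots,S^i_m)$ in $X$, and systems
$T^i=(T^i_1,\ldots,T^i_m)$ in $X_0$, such that
$$X(S^i)\cong M_i,\qquad X_0(T^i)\cong S^4,\qquad
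S^i_a\cdot S^j_b=T^i_a\cdot T^j_b$$
for all $i,j,a,b$.
\end{proposition}

Reversing all orientations if necessary, assume that the common
signature $\sigma$ is non-negative. We use the following results.

\begin{itemize}
\item[(i)] An indefinite unimodular lattice is determined by its rank,
signature and parity, and the signature of an even unimodular lattice is
divisible by $8$ \cite{MH}. In particular a unimodular lattice of
signature zero has a {\em Lagrangian}, that is, an isotropic direct
summand of half the rank.
\item[(ii)] If the intersection form of a closed oriented smooth
$4$-manifold is definite, then it is diagonal. There is no restriction
on the fundamental group (Donaldson \cite{D}).
\item[(iii)] Closed simply-connected $4$-manifolds with isomorphic
intersection forms become diffeomorphic after connected sum with enough
copies of $S^2\times S^2$ (Wall \cite{W2}).
\item[(iv)] If $N$ is closed, simply-connected and indefinite, then
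every automorphism of the intersection form of $N\#(S^2\times S^2)$ is
induced by a diffeomorphism (Wall \cite{W1}).
\end{itemize}

We also need an elementary splitting. Let $J$ be an isotropic direct
summand of a unimodular lattice $\Lambda$. A basis of $J$, together with
a set of vectors dual to it, spans a unimodular sublattice $V$ in which
$J$ is a Lagrangian. Hence
\begin{equation} \label{splitting}
\Lambda=V^\perp\oplus V,\qquad V^\perp\cong J^\perp/J.
\end{equation}

Let $I_{\sigma+1,1}$ be the lattice with orthogonal basis
$e_0,\ldots,e_{\sigma+1}$, where $e_0^2=-1$ and the other basis vectors
have square $1$. Put
$$s=e_0+e_{\sigma+1},$$
and, if $\sigma$ is divisible by $8$,
$$t=\Big(\frac{\sigma}{4}+1\Big)e_0+e_1+\cdots+e_\sigma+
\Big(\frac{\sigma}{4}-1\Big)e_{\sigma+1}.$$
These vectors are primitive, and
\begin{equation} \label{st}
s\cdot s=t\cdot t=0,\qquad s\cdot t=-2.
\end{equation}
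The lattice $\Gamma_s=s^\perp/s$ is the diagonal lattice $\Z^\sigma$.
All coefficients of $t$ are odd, so $t$ is characteristic. Therefore
$\Gamma_t=t^\perp/t$ is an even positive definite unimodular lattice of
rank $\sigma$.

For $f\in\{s,t\}$ there is a vector $q$ with $f\cdot q=1$ and
$q\cdot q=1$. For $f=s$ take $q=e_{\sigma+1}$. For $f=t$, any vector
dual to $t$ has odd square and can be corrected by a multiple of $t$. By
(\ref{splitting}),
\begin{equation} \label{Gamma}
I_{\sigma+1,1}\cong\Gamma_f\oplus\langle f,q\rangle.
\end{equation}

Let $H$ denote the hyperbolic plane. In an orthogonal sum of copies of
$H$, let $J_0$ be the span of the first standard isotropic basis vector
of each copy. Write $S^2\tw S^2$ for the non-trivial $S^2$-bundle over
$S^2$.

\begin{lemma} \label{normal form} \sl
Let $X'$ be a closed simply-connected $4$-manifold of signature
$\sigma\geq 0$ with a system $S'$. Let
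$$X=X'\#(S^2\times S^2)\#(S^2\tw S^2),$$
and let $S$ be the system consisting of a fiber $S_1$ of
$S^2\times S^2$, a fiber of $S^2\tw S^2$, and the spheres of $S'$. Then
there are an isometry $H_2(X)\cong I_{\sigma+1,1}\oplus H^{r-1}$, a
vector $f\in\{s,t\}$, and integers $\nu_a$ with $\nu_1=1$, such that
$$[S_a]\in \nu_a f+J_0\qquad\text{for all } a.$$
\end{lemma}

{\em Proof.} Let $P\subset H_2(X')$ be the smallest direct summand
containing the classes of the spheres of $S'$. It is isotropic. We claim
that $P^\perp/P$ is the intersection form of $M=X'(S')$. The complement
$W$ of the spheres in $X'$ is also the complement of some circles in
$M$. The map $H_2(W)\to H_2(M)$ is onto, and the image of
$H_2(W)\to H_2(X')$ is $P^\perp$. Both maps preserve intersection
numbers. So the quotient of $H_2(W)$ by its radical is isometric both to
$H_2(M)/{\rm torsion}$ and to $P^\perp/P$, which proves the claim.

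Put $f=s$ if this form is odd or zero, and $f=t$ if it is even and
non-zero. In the latter case it is indefinite by (ii), and $\sigma$ is
divisible by $8$. In either case, by (i) and (ii), it is the orthogonal
sum of $\Gamma_f$ and a unimodular lattice of signature zero. Applying
(\ref{splitting}) to $P$, and adding the two bundle summands, we obtain
$$H_2(X)=\Gamma_f\oplus V,$$
where $V$ has a Lagrangian $J$ containing all the classes $[S_a]$. The
lattice $V$ contains $H_2(S^2\tw S^2)$, so it is odd. It also contains
$H_2(S^2\times S^2)$. Let $r$ be the rank of $J$.

The homomorphism $v\mapsto v\cdot v$ from $V$ to $\Z/2$ is non-zero and
vanishes on $J$. So it is given by pairing with a vector $w\in J$ which
is non-zero mod $2$. The class $u=[S_1]$ has a dual vector of square
zero in $V$. Hence $u$ is primitive and $u\not\equiv w$ mod $2$. It
follows that $J$ has a basis $u,g,p_2,\ldots,p_{r-1}$ with $g\equiv w$
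mod $2$. Replace $u$ in this basis by $p_1=u-g$.

Choose vectors $g^*,p_1^*,\ldots,p_{r-1}^*$ in $V$ dual to
$g,p_1,\ldots,p_{r-1}$. By adding elements of $J$ we can make them
mutually orthogonal, with squares $0$ or $1$. Since $g$ is
characteristic in $V$, the square of $g^*$ is $1$ and the square of each
$p_l^*$ is $0$. Thus $V=\langle g,g^*\rangle\oplus H^{r-1}$, with
$J=\Z g\oplus J_0$. By (\ref{Gamma}) there is an isometry from
$\Gamma_f\oplus\langle g,g^*\rangle$ to $I_{\sigma+1,1}$ taking $g$ to
$f$. Finally, $[S_1]=g+p_1$, so $\nu_1=1$. \qed

\medskip

{\em Proof of proposition} \ref{matching}. Surgery on circles generating
$\pi_1M_i$ gives a simply-connected manifold. The belt spheres of these
surgeries form a system, and surgery on it recovers $M_i$. A further
surgery on a trivial circle adds a summand $S^2\times S^2$ or
$S^2\tw S^2$, according to the framing, and adds a fiber to the system.
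So we obtain manifolds $X_i$ with systems $S^i$ of the form considered
in lemma \ref{normal form}, such that $X_i(S^i)\cong M_i$. We may assume
that all the systems have the same number $m$ of spheres.

Since $\chi(X_i)=\chi(M_i)+2m$ and $\sigma(X_i)=\sigma$, the
intersection forms of the $X_i$ have the same rank and signature. They
are odd and indefinite, hence isomorphic. Add the same large number of
summands $S^2\times S^2$ to each $X_i$, and their fibers to the systems.
By (iii) and (iv), all the $X_i$ are then diffeomorphic to one manifold
$X$, and every isometry $H_2(X_i)\to H_2(X)$ is induced by a
diffeomorphism.

Identify $H_2(X)$ with $I_{\sigma+1,1}\oplus H^{r-1}$, and realize the
isometries of lemma \ref{normal form} by diffeomorphisms $X_i\to X$. We
get systems $S^i$ in $X$ with $X(S^i)\cong M_i$ and
$[S^i_a]\in\nu^i_af_i+J_0$, where $f_i\in\{s,t\}$ and $\nu^i_1=1$.
Therefore
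\begin{equation} \label{numbers}
S^i_a\cdot S^j_b=\nu^i_a\,\nu^j_b\;(f_i\cdot f_j).
\end{equation}

It remains to reproduce these numbers. Let
$$X_0=(\CP^2\#\CPb^2)\ \#\ (m-1)(S^2\times S^2).$$
Let $e_1,e_0$ be generators of $H_2(\CP^2)$ and $H_2(\CPb^2)$, and put
$s_0=e_0+e_1$, $t_0=e_0-e_1$. These classes satisfy the relations
(\ref{st}). Recall that $\CP^2\#\CPb^2\cong S^2\tw S^2$, with fiber
class $\pm e_0\pm e_1$. Complex conjugation on either summand changes
the sign of its generator. So each of $s_0,t_0$ is the class of a fiber
in some $S^2$-bundle structure on $\CP^2\#\CPb^2$.

Fix $i$. Let $f_i^0=s_0$ if $f_i=s$ and $f_i^0=t_0$ if $f_i=t$, and let
$F_1$ be a fiber in the class $f_i^0$. Let $F_2,\ldots,F_m$ be fibers of
the summands $S^2\times S^2$, the same ones for all $i$. Surgery on a
fiber of either $S^2$-bundle over $S^2$ gives $S^4$, so
$X_0(F_1,\ldots,F_m)\cong S^4$. Regard these spheres as the attaching
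spheres of $3$-handles added to $X_0\times I$. For each $a\geq 2$, slide
the $a$-th handle $|\nu^i_a|$ times over the first one, with the sign of
$\nu^i_a$. This does not change the upper boundary $S^4$. The new
attaching spheres form a system $T^i$ with
$$[T^i_1]=f^0_i=\nu^i_1f^0_i,\qquad
[T^i_a]=\nu^i_af^0_i+[F_a]\quad (a\geq 2).$$
Hence $T^i_a\cdot T^j_b=\nu^i_a\nu^j_b\,(f^0_i\cdot f^0_j)$, which agrees
with (\ref{numbers}). \qed

\section{Proof of theorem \ref{theorem}: re-embedding a plumbing}
\label{proof}

We may assume that $k\geq 2$, by repeating a manifold if necessary.

\medskip

{\em Proof of lemma} \ref{main lemma}. Take the systems given by
proposition \ref{matching}, and put them in general position. Spheres of
different systems then meet transversely, and no point lies on three
spheres.

Let $i\neq j$. Join $S^i_a$ to $S^j_b$ by an arc whose interior misses
all the spheres, and push $S^i_a$ along it and through $S^j_b$. This
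finger move is an isotopy of the system $S^i$, so it does not change
$X(S^i)$. It adds one positive and one negative point to
$S^i_a\cap S^j_b$, and it changes no other intersections. The same can
be done in $X_0$. Since $S^i_a\cdot S^j_b=T^i_a\cdot T^j_b$, we can
therefore arrange the following, for all $i\neq j$ and all $a,b$: the
sets $S^i_a\cap S^j_b$ and $T^i_a\cap T^j_b$ are non-empty, and they
have the same number of points of each sign.

Let $U\subset X$ and $U_0\subset X_0$ be regular neighborhoods of the
unions of all the spheres. Both are obtained by plumbing $km$ copies of
$S^2\times D^2$ according to the same connected graph with signed edges.
So there is a diffeomorphism $U\to U_0$ taking each $S^i_a$ to $T^i_a$.

In more detail, choose diffeomorphisms $S^i_a\to T^i_a$ matching
intersection points of equal sign. Near an intersection point, the
normal bundle of each sphere is identified with the tangent plane of the
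other. The chosen maps thus determine isomorphisms of normal bundles
near these points, and the isomorphisms preserve orientation because the
signs agree. The normal bundles are trivial and $GL_2^+(\R)$ is
connected, so the isomorphisms extend over the whole spheres. They fit
together to give the required diffeomorphism.

Identify $U_0$ with $U$ in this way. Put $Y=\partial U$; it is connected
because $U$ is a neighborhood of a connected $2$-complex in a
$4$-manifold. Define
$$A_i=U(S^i),\qquad C=X\smallsetminus{\rm int}\,U,\qquad
D=X_0\smallsetminus{\rm int}\,U_0.$$
The surgeries take place in the interior of $U$, so $\partial A_i=Y$.
Then $C\cup_YA_i=X(S^i)\cong M_i$ and $D\cup_YA_i=X_0(T^i)\cong S^4$.
All the pieces are connected, since $Y$ and these closed manifolds are.
\qed

\medskip

{\em Proof of theorem} \ref{theorem}. We apply the construction of
\cite{Ma}, \cite{MS} to the manifolds in lemma \ref{main lemma}. Indices
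are taken mod $k$. Choose a $3$-ball $b\subset Y$ and disjoint $3$-balls
$b_1,\ldots,b_k\subset S^3$ which are permuted cyclically by a rotation
$\rho$ of order $k$. Identify each $b_j$ with $b$, reversing orientation
and compatibly with $\rho$. Attach $A_j$ to $D^4$ along $b=b_j$, for
every $j$. The result is the boundary connected sum
$$A=A_1\,\natural\, A_2\,\natural\cdots\natural\, A_k.$$
Its boundary is the union of $S^3\smallsetminus\bigcup{\rm int}\,b_j$
and $k$ copies of $Y\smallsetminus{\rm int}\,b$. The rotation $\rho$
extends to a diffeomorphism $\tau$ of $\partial A$ of order $k$ which
permutes these copies cyclically.

In the same way attach $C$ to $-D^4$ along $b_1$, and copies of $D$
along $b_2,\ldots,b_k$. This gives
$B=C\,\natural\, D\,\natural\cdots\natural\, D$, with
$\partial B=-\partial A$. Gluing $\partial B$ to $\partial A$ by
$\tau^i$ matches the $j$-th summand of $B$ with $A_{j+i}$, so
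$$B\cup_{\tau^i}A\ \cong\ (C\cup_YA_{1+i})\ \#\ (D\cup_YA_{2+i})\ \#
\cdots\#\ (D\cup_YA_{k+i})\ \cong\ M_{1+i}.$$
The case $i=0$ exhibits $A$ as a submanifold of $M_1$. If $C$ is
replaced by another copy of $D$, the same formula embeds $A$ in $S^4$
with non-empty complement, and hence in $\R^4$. \qed

\section{Doubles and the upper bounds} \label{upper}

By lemma \ref{one move}, a single move is enough once a suitable
manifold $Z$ is present. The plan is to create $Z$ together with some
by-products, to make that move, and then to run the creation backwards.
The number of moves needed to create $Z$ is governed by the size of an
open cover.

\begin{lemma} \label{halving} \sl
Let $P$ be a compact $n$-manifold covered by open sets
$V_1,\ldots,V_{2^j}$. There are compact $n$-manifolds $P_l$ which embed
in $V_l$, and a disjoint union $G$ of doubles of compact $n$-manifolds
which embed in $P$, such that
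$$d\Big(\bigsqcup_l DP_l,\ DP\sqcup G\Big)\leq j.$$
\end{lemma}

{\em Proof.} The case $j=0$ is trivial. For $j>0$, let $V'$ and $V''$ be
the unions of the first and second halves of the cover. Choose a smooth
function $h$ on $P$ which is positive outside $V'$ and negative outside
$V''$, such that $0$ is a regular value of $h$ and of $h|_{\partial P}$.
Put
$$P'=\{h\leq 0\}\subset V',\qquad P''=\{h\geq 0\}\subset V'',\qquad
F=h^{-1}(0).$$
Then $P\times I$ is the union of $P'\times I$ and $P''\times I$ along
$F\times I$. Write $DP'=R'\cup(F\times I)$ and
$DP''=(F\times I)\cup R''$, so that $DP=R'\cup R''$. Exchanging $R''$
with the copy of $F\times I$ in $DP'$ is a move
$$DP'\sqcup DP''\ \leftrightarrow\ DP\sqcup D(F\times I).$$
The manifold $F\times I$ embeds in $P$ as a neighborhood of $F$. Each of
$P',P''$ is covered by $2^{j-1}$ of the open sets. Apply the inductive
hypothesis to both, and run the two sequences of moves simultaneously,
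using (\ref{parallel}). \qed

\begin{lemma} \label{creation} \sl
Let $\Sigma$ be a closed $(n-1)$-manifold, and let $Z$ be a closed
$n$-manifold covered by at most $2^j$ open sets, each of which embeds in
$\Sigma\times\R$. There is a closed manifold $G$ such that
$$d(X,\ X\sqcup Z\sqcup G)\leq j+2$$
for every closed $X$ containing $\Sigma$ as a hypersurface.
\end{lemma}

{\em Proof.} Apply lemma \ref{halving} to $P=Z$, adding empty sets to
the cover if necessary. The resulting manifolds $P_l$ embed disjointly
in the interior of $\Sigma\times I$, over disjoint subintervals. The
orientations of these embeddings are irrelevant, since a double has an
orientation-reversing symmetry. One move (\ref{collar}) creates
$S^1\times\Sigma=D(\Sigma\times I)$. One move (\ref{split}) turns it into
$\bigsqcup DP_l\sqcup DQ$. Then $j$ moves turn $\bigsqcup DP_l$ into a
manifold containing $DZ=Z\sqcup -Z$ as a union of components. Only the
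first of these moves involves $X$. \qed

\medskip

The covers we need come from a standard general position argument. Let
$Z$ be a closed $n$-manifold with a self-indexing Morse function $h$ and
a gradient field, and let $0\leq e<n$. Let $K$ be the union of the
descending manifolds of the critical points of index at most $e$. Let
$\Theta$ be the union of the ascending manifolds of the remaining
critical points. These are compact sets, and they are finite unions of
submanifolds of dimension at most $e$ and $n-e-1$ respectively. Put
$$Z_e=\{h\leq e+1/2\}.$$
The gradient flow identifies $Z\smallsetminus\Theta$ with the interior
of $Z_e$, and it carries $Z_e$ into any given neighborhood of $K$. It
also identifies $Z\smallsetminus(K\cup\Theta)$ with
$\partial Z_e\times\R$.

If $q(e+1)>n$, then $q$ isotopic copies of $\Theta$ in general position
have no common point. So in this case {\em $Z$ is covered by $q$ open
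sets diffeomorphic to the interior of $Z_e$}. For $e=0$ this gives a
cover by $n+1$ open sets, each a disjoint union of balls.

\medskip

{\em Proof of theorem} \ref{high}(a). By \cite{KKNO} and lemma
\ref{one move}, $M\sqcup Z\leftrightarrow M'\sqcup Z$ for some closed
$Z$. It is covered by $n+1\leq 2^L$ open sets which embed in
$S^{n-1}\times\R$. Both $M$ and $M'$ contain $S^{n-1}$. So by lemma
\ref{creation} there is a path
$$M,\qquad M\sqcup Z\sqcup G,\qquad M'\sqcup Z\sqcup G,\qquad M'$$
whose three parts have lengths at most $L+2$, $1$ and $L+2$. \qed

\medskip

For part (b) we will dismantle one manifold while the other is being
built. This requires adding and removing the by-products in a bounded
number of moves, which is possible because their tangent bundles are
induced from a manifold that is already present.

\begin{definition}
Let $X$ be a non-empty closed $n$-manifold. A compact manifold $W$ is
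{\em $X$-induced} if its tangent bundle is stably isomorphic to $f^*TX$
for some map $f\co W\to X$. A closed $n$-manifold is an
{\em $X$-boundary} if it is the oriented boundary of an $X$-induced
manifold.
\end{definition}

Disjoint unions, components and two-sided hypersurfaces of $X$-induced
manifolds are $X$-induced, and so are all stably parallelizable
manifolds. The double of a compact $n$-manifold which embeds in $X$ is
an $X$-boundary.

\begin{proposition} \label{boundaries} \sl
Let $n\geq 5$. If $E$ and $E'$ are $X$-boundaries with
$\chi(E)=\chi(E')$, then $d(X\sqcup E,\,X\sqcup E')\leq 9$.
\end{proposition}

{\em Proof.} Let $\mathcal C$ be the class of closed $X$-induced
$n$-manifolds. We first show that $[E]=[E']$ in $SK(\mathcal C)$, by the
argument of \cite[Chapter 1]{KKNO}. Write $\Pi_p=S^p\times S^{n-p}$.
Applying (\ref{surgery}) to the standard $p$-sphere in $S^n$ gives
$$[\Pi_p]+[\Pi_{p+1}]=2[S^n],\qquad 0\leq p<n.$$
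Since $[\Pi_0]=2[S^n]$, the class $[\Pi_p]$ is $2[S^n]$ for even $p$ and
zero for odd $p$.

The disjoint union of the two null-bordisms is an $X$-induced cobordism
from $E$ to $E'$. The regular levels of a Morse function on it belong to
$\mathcal C$. By (\ref{surgery}), passing a critical point changes the
class of the level by a multiple of $[S^n]$. Thus $[E']-[E]$ is a
multiple of $[S^n]$.

If $n$ is even, this multiple is zero because $\chi(E)=\chi(E')$. If
$n=2q+1$, then $2[S^n]=[\Pi_n]=0$, so all the classes $[\Pi_p]$ vanish.
Both $S^n$ and $\Pi_q$ are unions of two copies of $S^q\times D^{q+1}$,
so $[S^n]=[\Pi_q]=0$. In either case $[E]=[E']$. By lemma
\ref{one move}, $E\sqcup Z\leftrightarrow E'\sqcup Z$ for some closed
$X$-induced $Z$.

Let $e=\lfloor n/3\rfloor$. Choose Morse functions on $Z$ and $X$ as
above, with associated sets $K_Z,\Theta_Z$ and $K_X,\Theta_X$, and put
$\Sigma=\partial X_e$. We claim that $Z_e$ embeds in $\Sigma\times\R$.

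The manifold $Z_e$ has the homotopy type of a complex of dimension
$e<n$. So the stable isomorphism in the definition gives an isomorphism
of its tangent bundle with $f^*TX$. No component of $Z_e$ is closed, so
by the immersion theorem for open manifolds \cite{P} there is an
immersion $Z_e\to X$. Since $2e<n$ and $e+(n-e-1)<n$, after a small
perturbation this immersion is injective on $K_Z$ and takes $K_Z$ into
$$X\smallsetminus(K_X\cup\Theta_X)\cong\Sigma\times\R.$$
It then embeds a neighborhood of $K_Z$ in $\Sigma\times\R$, and that
neighborhood contains a copy of $Z_e$. This proves the claim.

Since $3(e+1)>n$, the manifold $Z$ is covered by three open sets which
embed in $\Sigma\times\R$. By lemma \ref{creation} with $j=2$, the path
$$X\sqcup E,\qquad X\sqcup Z\sqcup G\sqcup E,\qquad
X\sqcup Z\sqcup G\sqcup E',\qquad X\sqcup E'$$
has length at most $4+1+4$. \qed

\medskip

{\em Proof of theorem} \ref{high}(b). For $n=5,6$ the bound follows from
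(a), so let $n\geq 7$. We use Winkelnkemper's theorem \cite{Wi},
\cite{Q}: a closed simply-connected manifold of dimension greater than
$6$ and of signature zero is an open book. In particular it is a union
of two copies of $P=V\times I$, where $V$ is the page, and so it differs
from $DP$ by one move.

Choose disjoint framed $0$-spheres and circles in $M$ such that surgery
on them gives a connected, simply-connected manifold $M^*$. Its
signature is zero. Two moves, (\ref{collar}) and (\ref{split}), add to
$M$ as many copies of $S^n$ as there are surgeries, together with the
double of a punctured $S^{n-1}\times I$. A third move (\ref{surgery})
performs all the surgeries. A fourth replaces $M^*$ by a double $X=DP$.
Doing the same for $M'$, we get
$$d(M,\ X\sqcup E_0)\leq 4,\qquad d(M',\ X'\sqcup E_0')\leq 4,$$
where $X=DP$, $X'=DP'$, and $E_0,E_0'$ bound stably parallelizable
manifolds.

Since $P\subset X$, it is covered by $n+1\leq 2^L$ open sets which embed
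in $\R^n$, and so is $P'$. Lemma \ref{halving} gives
$$d(N,\ X\sqcup G)\leq L,\qquad d(N',\ X'\sqcup G')\leq L.$$
Here $G$ is an $X$-boundary and $G'$ is an $X'$-boundary. The manifolds
$N,N'$ are unions of doubles of compact domains in $\R^n$, so they bound
parallelizable manifolds.

Choose $E$, bounding a stably parallelizable manifold, with
$$\chi(E)=\chi(E_0)-\chi(G\sqcup N').$$
For odd $n$ take $E=\emptyset$. For even $n$ the right side is even,
because all these manifolds are boundaries, and we can take a disjoint
union of spheres and of connected sums of copies of $S^1\times S^{n-1}$.
Now consider the path
$$X\sqcup E_0,\qquad X\sqcup G\sqcup N'\sqcup E,\qquad
N\sqcup X'\sqcup G'\sqcup E,\qquad X'\sqcup E_0'.$$
The first part has length at most $9$, by proposition \ref{boundaries}
applied to $X$. The second has length at most $L$, by (\ref{parallel}).
Moves preserve $\chi$, and $\chi(M)=\chi(M')$, so
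$\chi(N\sqcup G'\sqcup E)=\chi(E_0')$. Hence the third part has length
at most $9$, by proposition \ref{boundaries} applied to $X'$. Altogether
$$d(M,M')\leq 4+9+L+9+4=L+26. \qquad\qed$$

\medskip

{\em Remark.} The signature enters the last proof only through the
replacement of $M$ by a double, which can then be taken apart. A
manifold of non-zero signature cannot be replaced by a double, and for
such manifolds we have only the bound (a). We do not know whether the
worst case distance is also $\log_2n+O(1)$ in dimensions divisible by
$4$.

\end{document}
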